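\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Null controllability of the inhomogeneous incompressible Navier--Stokes system with discontinuous density and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a small velocity of the $2$-D or $3$-D inhomogeneous incompressible Navier--Stokes system with no-slip walls can be driven exactly to zero, in any given time, by a force supported in an arbitrary open set. The density is not controlled. It may have large jumps across Lipschitz or fractal interfaces, and it may vanish. In two dimensions, every $H^1$ velocity can be stopped in finite time.
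\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$, $d=2,3$, be a smooth bounded connected open set, and let $\om\subset\Om$ be open and nonempty. This paper deals with the controlled inhomogeneous incompressible Navier--Stokes system
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\pa_t\rho+\dv(\rho u)=0,\qquad (t,x)\in(0,T)\times\Om,\\
\rho(\pa_tu+u\cdot\na u)-\Delta u+\na\Pi=f,\\
\dv u=0,\qquad u|_{\pa\Om}=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho\geq0$, the velocity $u$ and the pressure $\Pi$. The force $f$ is the control, and it vanishes outside $\om$. We ask whether $f$ can be chosen so that $u(T)=0$. The fluid then stays at rest without further action.

For $f=0$, the Cauchy problem is well understood even for rough densities. Global weak solutions were built by Kazhikhov (see \cite{AKM}) and P.-L. Lions \cite{Lions}. Lions singled out the \emph{density patches} $\rho_0=\mathbf 1_D$, which model a drop or a bubble. Danchin and Mucha \cite{DM} proved that any bounded $\rho_0\geq0$ and any solenoidal $u_0\in H^1_0$ generate a unique strong solution. It is global if $d=2$, and also if $d=3$ and $\|\rho_0\|_{L^\infty}^{3/2}\|\sqrt{\rho_0}u_0\|_{L^2}\|\na u_0\|_{L^2}$ is small.

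When the density is constant, local exact controllability is due to Imanuvilov \cite{Im} and to Fern\'andez-Cara, Guerrero, Imanuvilov and Puel \cite{FGIP}. Very recently, Huang, Liu and Zhuo \cite{HLZ} and Liao, L\"u, Wang and Zhang \cite{LLWZ} removed the smallness assumption, again for constant density.

Much less is known when the density varies. Controllability questions for \eqref{INS} were raised in the lectures of Fern\'andez-Cara \cite{FC}, whose results on this system concern optimal control. The closest work is that of Badra, Ervedoza and Guerrero \cite{BEG}. Acting on the boundary values of both the density and the velocity, they proved local controllability to $C^2$ trajectories with positive density, provided the reference flow carries every particle out of $\Om$. This condition excludes the states of rest. Moreover, their initial density must be uniformly close to the smooth reference one. We also mention the stabilization of a channel flow by Mitra \cite{Mi}. For scalar parabolic equations, discontinuous coefficients have been treated when the jump lies on a smooth interface \cite{DOP,LRR}, and in one space dimension \cite{AE}.

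None of these results applies to a density patch. To our knowledge, null controllability of the velocity in \eqref{INS} has not been established even for smooth nonconstant densities. We prove it here for a scaling invariant class of densities which contains the patches.

We extend densities by zero outside $\Om$ and set, for $0<s\leq1$,
\begin{equation}\label{class}
[\rho]_s:=\sup_{x\in\R^d,\ 0<h\leq r}\ \frac1{h^{d+s}r^{d-s}}\int_{B(x,r)}\int_{B(y,h)}|\rho(y)-\rho(y')|\,dy'\,dy .
\end{equation}
Let $V$ be the space of solenoidal fields in $H^1_0(\Om)^d$, with norm $\|\na v\|_{L^2}$. We work in the regularity class of \cite{DM}.

\begin{defi}\label{def}
A \emph{strong solution} of \eqref{INS} on $[0,T]$ is a pair $(\rho,u)$ such that
\begin{gather*}
u\in L^\infty(0,T;V)\cap L^2(0,T;H^2)\cap L^1(0,T;W^{1,\infty}),\\
\sqrt\rho\,\pa_tu\in L^2(0,T;L^2),\qquad \sqrt t\,\pa_tu\in L^2(0,T;V),
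\end{gather*}
$\rho$ is obtained by transporting $\rho_0$ along the flow of $u$, the momentum equation holds with some $\Pi\in L^2(0,T;H^1)$, and $\|\sqrt{\rho(t)}(u(t)-u_0)\|_{L^2}\to0$ as $t\to0$.
\end{defi}

In particular $u\in C((0,T];V)$. Our main result is the following.

\begin{thm}\label{thm1}
Let $M>0$, $s\in(0,1]$, $\delta=s^2/100$, and let $k\geq1$ be an integer. There is a constant $C=C(\Om,\om,M,s,k)$ with the following property. Let $T\in(0,1]$, and let $\rho_0$ and $u_0\in V$ satisfy
\begin{equation}\label{hyp}
0\leq\rho_0\leq M,\qquad[\rho_0]_s\leq M,\qquad\|\na u_0\|_{L^2}\leq\exp(-CT^{-1/\delta}).
\end{equation}
Then there is a control $f\in H^k_0((0,T)\times\om)$ such that \eqref{INS} has a unique strong solution on $[0,T]$, and
\[
u(T)=0,\qquad \|f\|_{H^k}\leq\exp(CT^{-1/\delta})\|\na u_0\|_{L^2},\qquad\int_0^T\|\na u\|_{L^\infty}\,dt\leq1 .
\]
\end{thm}

\begin{rmk}\label{rmk1}
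The seminorm \eqref{class} is invariant under dilations and is nondecreasing in $s$. The bounded functions for which it is finite for some $s>0$ form an algebra. This algebra contains $\mathbf 1_D$ as soon as
\[
|\{y\in B(x,r):\dist(y,\pa D)<h\}|\leq Ch^sr^{d-s}\qquad(x\in\R^d,\ 0<h\leq r),
\]
which holds for bounded Lipschitz domains and for the von Koch snowflake. By H\"older's inequality it also contains the critical spaces $L^\infty\cap\dot B^{d/p}_{p,\infty}$, $d<p<\infty$ (take $s=d/p$), hence all compactly supported H\"older functions. Thus Theorem \ref{thm1} applies to
\[
\rho_0=\sum_{i=1}^n\rho_i\mathbf 1_{D_i},
\]
where the $\rho_i\geq0$ are H\"older continuous and the $D_i\subset\Om$ are Lipschitz domains. The interfaces may cross each other or touch the wall, and $\om$ may lie entirely in the vacuum.
\end{rmk}

If the control time is not prescribed, the velocity may be large.

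\begin{cor}\label{cor}
Let $k\geq1$, $u_0\in V$, and let $\rho_0\geq0$ be bounded with $[\rho_0]_s<\infty$ for some $s\in(0,1]$. If $d=3$, assume that \eqref{INS} with $f=0$ has a global strong solution. Then for every $\varepsilon>0$ there are $T>0$ and $f\in H^k_0((0,T)\times\om)$ with $\|f\|_{H^k}\leq\varepsilon$ such that \eqref{INS} has a unique strong solution on $[0,T]$, and $u(T)=0$.
\end{cor}

We do not know whether Theorem \ref{thm1} holds for all bounded measurable densities. For these, our proof gives doubly exponential decay.

\begin{thm}\label{thm2}
Let $M>0$ and $k\geq1$. There are $c,C>0$ with the following property. If $0\leq\rho_0\leq M$, $u_0\in V$ and $\|\na u_0\|_{L^2}\leq c$, then for some $f\in H^k_0((0,\infty)\times\om)$ the system \eqref{INS} has a unique global strong solution, and
\[
\|\na u(t)\|_{L^2}+\|f\|_{H^k((t,\infty)\times\om)}\leq C\exp(-e^{ct})\|\na u_0\|_{L^2}\qquad(t>0).
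\]
\end{thm}

Let us describe the two obstacles to Theorem \ref{thm1}, and how we get around them.

The first one is already present in the linear system
\begin{equation}\label{adj}
\rho(x)\pa_tz-\Delta z+\na p=0,\qquad\dv z=0.
\end{equation}
Since $\rho$ cannot be differentiated, the usual parabolic Carleman estimates are not available. We regard \eqref{adj} instead as an infinite chain of stationary Stokes problems, in which $\pa_t^{n+1}z$ is the source for $\pa_t^nz$, and we close the chain by analyticity in time. (For earlier uses of time analyticity in unique continuation and observability, see \cite{Ta,AEWZ}.) Because of the pressure, a Carleman estimate with large parameter $\tau$ gains only $\tau^{-1}$ at each link; this loss is familiar from \cite{FL,IP}. It leads to a cost $e^{C\lambda}$ for the modes with eigenvalue below $\lambda$, which the dissipation $e^{-\lambda T}$ does not beat in short time.

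We improve the gain to $\tau^{-1-\delta}$. As in the well-posedness theory for large density variations (Danchin \cite{Da}, Abidi and Gui \cite{AG}), we split the density into a smooth part $\rho^\flat$ and a remainder $\rho^\sharp$, and use incompressibility for the smooth part. At a jump, $\rho^\sharp$ is not small in $L^\infty$. However, it is concentrated on a thin set, whereas the weighted velocity is locally concentrated in frequency near a circle, or near two points if $d=2$. An $L^4$ argument of the type used by Fefferman \cite{Fe} then shows that their product is small. Weighted estimates of this nature for the circle were studied by Wolff \cite{Wo}.

The second obstacle is that the density in \eqref{INS} moves, while the argument above needs a time independent coefficient. We therefore work on a sequence of shrinking time intervals, as in Lebeau and Robbiano \cite{LR}, and freeze the density anew on each of them. Although $\rho(t)-\rho_0$ is not small in $L^\infty$, the mass equation shows that the resulting error is quadratic in $L^2(H^{-1})$. The iteration then converges superlinearly; compare the schemes of Alabau-Boussouira, Cannarsa and Urbani \cite{ACU1,ACU2} in bilinear control. An $L^1(\mathrm{Lip})$ bound on the velocity keeps all the frozen densities in a bounded set for \eqref{class}.

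Section 2 collects the elliptic Carleman estimates, the Fourier lemma and the facts we need on the Cauchy problem. Section 3 treats the linear system. Theorem \ref{thm1} is proved in Section 4, together with Corollary \ref{cor} and Theorem \ref{thm2}. The Appendix contains the construction and uniqueness of strong solutions with a force.

\medskip\noindent{\bf Notations:} We write $\|\cdot\|_q$ for the $L^q$ norm in space, and $a\lesssim b$ for $a\leq Cb$. Unless otherwise stated, constants depend only on $\Om,\om,M,s,k$. We use without comment Poincar\'e's inequality and the embedding $H^1(\Om)\subset L^6(\Om)$. The classical results on the stationary Stokes problem can be found in \cite{Ga}.

\section{Preliminaries}

Fix open balls $\om_0\Subset\om_1\Subset\om$. By \cite[Lemma 1.1]{FI}, there is a smooth function $\psi$ on $\overline\Om$ which is positive in $\Om$, vanishes on $\pa\Om$, and has no critical point in $\overline\Om\setminus\om_0$. Put
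\[
\vp=e^{\mu\psi},\qquad\Phi=\max_{\overline\Om}\vp,\qquad|g|_\tau=\|e^{\tau\vp}g\|_{L^2(\Om)}.
\]
The parameter $\mu$ is fixed once and for all, so large that the next two lemmas hold. Note that $\vp\geq1$, with equality exactly on $\pa\Om$. For $v\in H^2\cap H^1_0(\Om)$ we set
\[
E_\tau(v)=\tau^{-3/2}|\Delta v|_\tau+e^{\Phi\tau}\|v\|_{H^1(\om_1)}.
\]
The following estimate is classical \cite{FI}. We give the proof because we need the third term on the left.

\begin{lem}\label{lemC}
For all large $\tau$ and all $v\in H^2\cap H^1_0(\Om)$,
\begin{equation}\label{carl}
|v|_\tau+\tau^{-1}|\na v|_\tau+\tau^{-1/2}\|\na\vp\cdot\na(e^{\tau\vp}v)\|_2\lesssim E_\tau(v).
\end{equation}
\end{lem}

\begin{proof}
We may take $v$ real and scalar. Let $w=e^{\tau\vp}v$, $\gamma=\mu^2\vp|\na\psi|^2$, and
\[
P_1w=\Delta w+\tau^2|\na\vp|^2w,\qquad P_2w=-2\tau\na\vp\cdot\na w-\tau(\Delta\vp+\gamma)w.
\]
Then $P_1w+P_2w=e^{\tau\vp}\Delta v-\tau\gamma w$. Integration by parts gives
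\begin{align*}
\int_\Om P_1w\,P_2w={}&\tau\int_\Om\bigl(2\vp''(\na w,\na w)+\gamma|\na w|^2\bigr)+\tau^3\int_\Om\bigl(2\vp''(\na\vp,\na\vp)-\gamma|\na\vp|^2\bigr)w^2\\
&-\frac\tau2\int_\Om\Delta(\Delta\vp+\gamma)\,w^2-\tau\int_{\pa\Om}\pa_n\vp\,|\pa_nw|^2 .
\end{align*}
The boundary term is nonnegative since $\pa_n\vp\leq0$. As $\vp''=\vp(\mu^2\na\psi\otimes\na\psi+\mu\psi'')$, the first two integrands are at least
\[
\vp(\mu^2|\na\psi|^2-C\mu)|\na w|^2\quad\text{and}\quad\vp(\mu^2|\na\psi|^2-C\mu)|\na\vp|^2w^2,
\]
with $C$ independent of $\mu$. For $\mu$ large, both coefficients have a positive lower bound outside $\om_0$. Expanding $\|P_1w+P_2w\|_2^2$, we obtain
\[
\|P_2w\|_2^2+\tau\|\na w\|_2^2+\tau^3\|w\|_2^2\lesssim\tau^3E_\tau(v)^2+\tau^2\|w\|_2^2.
\]
For large $\tau$ the last term is absorbed, and \eqref{carl} follows.
\end{proof}

For the pressure we use the theorem of Imanuvilov and Puel, stated here with $\mu$ fixed.

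\begin{lem}[\cite{IP}]\label{lemIP}
Let $p\in H^1(\Om)$ satisfy $\Delta p=g+\dv G$ with $g,G\in L^2(\Om)$. Then, for all $\tau$ larger than a constant depending only on $\Om$, $\om_0$ and $\vp$,
\[
|\na p|_\tau+\tau|p|_\tau\lesssim\tau^{-1/2}|g|_\tau+\tau^{1/2}|G|_\tau+\tau^{1/4}e^\tau\|p\|_{H^{1/2}(\pa\Om)}+\tau e^{\Phi\tau}\|p\|_{H^1(\om_0)}.
\]
\end{lem}

The next lemma says that a function whose spectrum is close to the characteristic set of $e^{\mathbf a\cdot y}\Delta e^{-\mathbf a\cdot y}$ has little mass on a thin set.

\begin{lem}\label{lemF}
Let $\mathbf a\in\R^d$, $R=|\mathbf a|\geq1$ and $\Sigma=\{\xi\in\R^d:\mathbf a\cdot\xi=0,\ |\xi|=R\}$. Let $h\in(0,1)$, and let $W$ be supported in the unit ball, with $0\leq W\leq1$ and
\begin{equation}\label{thin}
\int_{B(x,\ell)}W\leq(h/\ell)^s\ell^d\qquad(x\in\R^d,\ \ell\geq h).
\end{equation}
If $K\geq1$ and $4K\leq L\leq1/h$, then for all $w\in H^1(\R^d)$,
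\[
\int W|w|^2\lesssim\Bigl(K^{-2}+(hL)^s+\bigl(K^3h^sR/L\bigr)^{1/2}\Bigr)\bigl\|(1+\dist(\cdot,\Sigma))\widehat w\bigr\|_2^2 ,
\]
with an absolute constant.
\end{lem}

\begin{proof}
Normalize the last norm to be $1$. The part of $w$ with frequencies at distance more than $K$ from $\Sigma$ contributes $O(K^{-2})$. If $d=3$, cut the circle $\Sigma$ into four quarter arcs; if $d=2$, cut $\Sigma$ into its two points. It remains to bound $\int W|g|^2$ when $\|g\|_2\lesssim1$ and $\widehat g$ is supported in the $K$-neighborhood $\cN$ of one piece.

We claim that
\begin{equation}\label{overlap}
|\cN\cap(\cN+\zeta)|\lesssim K^3R/L\qquad\text{for }|\zeta|\geq L.
\end{equation}
If $d=2$ the intersection is empty. Let $d=3$, and assume that it is not empty, so that $L\leq4R$. Parametrize the arc by $\Gamma(\theta)=R(\cos\theta,\sin\theta,0)$, $0\leq\theta\leq\pi/2$. Each point of the intersection is within $K$ of some $\Gamma(\theta)$ for which there is a $\theta'$ with $|\Gamma(\theta)-\Gamma(\theta')-\zeta|\leq2K$. All these chords have length at least $L/2$. Their lengths agree up to $O(K)$, and their directions up to $O(K/L)$. Since
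\[
\Gamma(\theta)-\Gamma(\theta')=2R\sin\frac{\theta-\theta'}2\,\Bigl(-\sin\frac{\theta+\theta'}2,\ \cos\frac{\theta+\theta'}2,\ 0\Bigr),
\]
both $\theta+\theta'$ and $\theta-\theta'$ are determined up to $O(K/L)$. Hence the intersection lies in the $K$-neighborhood of an arc of length $O(KR/L)$, which proves \eqref{overlap}.

By the Cauchy--Schwarz inequality,
\[
\bigl|\widehat{|g|^2}(\zeta)\bigr|^2\lesssim|\cN\cap(\cN+\zeta)|\int|\widehat g(\xi)|^2|\widehat g(\xi-\zeta)|^2\,d\xi .
\]
Let $J$ be a real even Schwartz function with $\widehat J=1$ on the unit ball, and $J_L=L^dJ(L\,\cdot)$. Integrating over $|\zeta|\geq L$, we get
\[
\bigl\||g|^2-J_L*|g|^2\bigr\|_2^2\lesssim K^3R/L .
\]
Moreover, \eqref{thin} with $\ell=1$ gives $\|W\|_2^2\leq h^s$. With $\ell=1/L$, together with the rapid decay of $J$, it gives $\|J_L*W\|_\infty\lesssim(hL)^s$. The lemma now follows from
\[
\int W|g|^2=\int(J_L*W)|g|^2+\int W\bigl(|g|^2-J_L*|g|^2\bigr).\qedhere
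\]
\end{proof}

We turn to the Stokes system with a time independent density $0\leq\rho\leq M$:
\begin{equation}\label{lin}
\pa_t(\rho v)-\Delta v+\na p=F,\qquad\dv v=0,\qquad v|_{\pa\Om}=0,\qquad\rho v|_{t=0}=\rho v_0.
\end{equation}
Here $v_0\in V$ and $F\in L^2(0,T;H^{-1})$. A solution is a field $v\in L^2(0,T;V)$ such that, for each $\phi\in V$ and almost every $t$,
\[
\int_\Om\rho\,(v(t)-v_0)\cdot\phi=\int_0^t\Bigl(\langle F,\phi\rangle-\int_\Om\na v:\na\phi\Bigr)dt'.
\]

Let $S:H^{-1}\to V$ be the solution operator of the stationary Stokes problem, that is, $(SF,\phi)_V=\langle F,\phi\rangle$ for $\phi\in V$. If $F\in L^2$, then $-\Delta SF+\na p=F$ with
\begin{equation}\label{stokes}
\|SF\|_{H^2}+\|\na p\|_2\lesssim\|F\|_2.
\end{equation}
The operator $Av=S(\rho v)$ satisfies $(Av,\phi)_V=\int\rho\,v\cdot\phi$. It is therefore compact, self-adjoint and nonnegative on $V$, with kernel $\{v:\rho v=0\}$. Let $Q$ be the orthogonal projection onto this kernel. Choose an orthogonal basis $(e_j)$ of $(\ker A)^\perp$ with
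\[
Ae_j=\lambda_j^{-1}e_j,\qquad\lambda_j>0,\qquad\|\sqrt\rho\,e_j\|_2=1,
\]
and put $a_j(v)=\int\rho\,v\cdot e_j$. Then $v=\sum a_j(v)e_j+Qv$ for $v\in V$, and
\begin{equation}\label{pars}
\|\sqrt\rho\,v\|_2^2=\sum_ja_j(v)^2,\qquad\|v\|_V^2=\sum_j\lambda_ja_j(v)^2+\|Qv\|_V^2 .
\end{equation}

\begin{prop}\label{proplin}
The problem \eqref{lin} has a unique solution. It is given by
\begin{equation}\label{duh}
a_j(v(t))=e^{-\lambda_jt}a_j(v_0)+\int_0^te^{-\lambda_j(t-t')}\langle F(t'),e_j\rangle\,dt',\qquad Qv=QSF.
\end{equation}
Moreover $\sqrt\rho\,v\in C([0,T];L^2)$, and for $0\leq t_0<T$,
\begin{equation}\label{linest}
\|v\|_{L^2(t_0,T;V)}\leq\|\sqrt\rho\,v(t_0)\|_2+C(\Om)\|F\|_{L^2(t_0,T;H^{-1})}.
\end{equation}
\end{prop}

\begin{proof}
Testing with the $e_j$ and with the elements of $\ker A$, which together span a dense subspace of $V$, shows that the weak formulation is equivalent to \eqref{duh}. Put $F_j=\lambda_j^{-1/2}\langle F,e_j\rangle$, so that $\sum F_j^2+\|QSF\|_V^2=\|SF\|_V^2$. If $I_j(t)$ denotes the integral in \eqref{duh}, Young's inequality bounds both $\sup|I_j|$ and $\lambda_j^{1/2}\|I_j\|_{L^2(0,T)}$ by $\|F_j\|_{L^2(0,T)}$. Summing the squares and using \eqref{pars}, we obtain the continuity and \eqref{linest} for $t_0=0$. The same computation applies from any $t_0$.
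\end{proof}

Finally we need a forced version of the small data theory of \cite{DM}. It is proved in the Appendix.

\begin{prop}\label{propNS}
Let $0\leq\rho_0\leq M$ and $u_0\in V$.

{\rm(i)} For any $f\in L^2((0,T)\times\Om)$, the system \eqref{INS} has at most one strong solution.

{\rm(ii)} Given $T_*>0$, there are $\eta_*,C_*>0$, depending only on $\Om,M,T_*$, with the following property. If $T\leq T_*$, $f\in H^1((0,T)\times\Om)$, $f|_{t=0}=0$ and
\[
\eta:=\|\na u_0\|_2+\|f\|_{H^1((0,T)\times\Om)}\leq\eta_*,
\]
then \eqref{INS} has a strong solution on $[0,T]$, and
\begin{equation}\label{NSest}
\|u\|_{L^\infty(0,T;V)}+\|\sqrt t\,\pa_tu\|_{L^2(0,T;V)}+\|\na u\|_{L^1(0,T;L^\infty)}\leq C_*\eta .
\end{equation}
\end{prop}

\section{The observability estimate for the Stokes system}

In this section $\rho$ does not depend on time, and $0\leq\rho\leq M$. We treat two cases at once:
\begin{center}
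Case I: $[\rho]_s\leq M$ and $\delta=s^2/100$;\qquad Case II: no further assumption, and $\delta=0$.
\end{center}
All constants, including the lower bounds on $\tau$, are uniform with respect to $\rho$.

In Case I, let $\rho^\flat$ be the convolution of $\rho$ with a standard nonnegative mollifier supported in the ball of radius
\[
h_\tau=\tau^{-1+s/12},
\]
and let $\rho^\sharp=\rho-\rho^\flat$. Then $|\rho^\sharp|\leq M$, and \eqref{class} gives
\begin{equation}\label{moll}
\|\na\rho^\flat\|_\infty\lesssim h_\tau^{-1},\qquad\int_{B(x,\ell)}|\rho^\sharp|^2\lesssim(h_\tau/\ell)^s\ell^d\quad(x\in\R^d,\ \ell\geq h_\tau).
\end{equation}
In Case II, put $\rho^\flat=0$ and $\rho^\sharp=\rho$. In both cases $\|\na\rho^\flat\|_\infty\lesssim\tau^{1-\delta}$. The key point is that multiplication by $\rho^\sharp$ improves \eqref{carl}.

\begin{prop}\label{propgain}
For all large $\tau$ and all $v\in H^2\cap H^1_0(\Om)$,
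\begin{equation}\label{gain}
|\rho^\sharp v|_\tau\lesssim\tau^{-\delta}E_\tau(v).
\end{equation}
\end{prop}

\begin{proof}
In Case II this is contained in \eqref{carl}. In Case I, we may take $v$ real and scalar. Set $r=\tau^{-2/3}$.

We start with the layer $\{\dist(\cdot,\pa\Om)<3r\}$. It is contained in $U=\{\vp-1<Cr\}$ for some fixed $C$, and $|\na\vp|\gtrsim1$ on $U$ when $\tau$ is large. Let $w=e^{\tau\vp}v$ and $m=\min(\vp-1,Cr)$. Since $\dv(mw^2\na\vp)$ has zero integral, \eqref{carl} yields
\begin{equation}\label{layer}
\int_U|\na\vp|^2w^2=-\int_\Om m\,(w^2\Delta\vp+2w\na\vp\cdot\na w)\lesssim r\tau^{1/2}E_\tau(v)^2=\tau^{-1/6}E_\tau(v)^2 .
\end{equation}

Cover the rest of $\Om$ by balls $B(x_i,r)$ with $x_i\in\Om$ and $\dist(x_i,\pa\Om)\geq3r$, in such a way that the balls $B(x_i,2r)$ have bounded overlap. The balls centered in $\om_0$ lie in $\om_1$. By \eqref{moll}, $\|\rho^\sharp\|_{L^3(\Om)}^3\lesssim h_\tau^s$, so their total contribution to $|\rho^\sharp v|_\tau^2$ is at most
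\begin{equation}\label{inner}
e^{2\Phi\tau}\|\rho^\sharp\|_{L^3(\Om)}^2\|v\|_{L^6(\om_1)}^2\lesssim h_\tau^{2s/3}E_\tau(v)^2\leq\tau^{-s/2}E_\tau(v)^2 .
\end{equation}

Now let $x_i\notin\om_0$. Put $\mathbf a=\tau r\na\vp(x_i)$, so that $R=|\mathbf a|$ is comparable to $\tau r=\tau^{1/3}$. Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on the unit ball, and define
\begin{gather*}
w_i(y)=r^{d/2}e^{\tau\vp(x_i)+\mathbf a\cdot y}\chi(y)v(x_i+ry),\\
E_i^2=\int_{B(x_i,2r)}e^{2\tau\vp}\bigl(v^2+\tau^{-2}|\na v|^2+\tau^{-3}|\Delta v|^2\bigr).
\end{gather*}
Because $\tau r^2\leq1$, the exponent in $w_i$ differs from $\tau\vp(x_i+ry)$ by $O(1)$ for $|y|\leq2$. Hence $\|w_i\|_2\lesssim E_i$. Furthermore,
\[
(\Delta-2\mathbf a\cdot\na+R^2)w_i=r^{d/2}e^{\tau\vp(x_i)+\mathbf a\cdot y}\Delta_y\bigl(\chi(y)v(x_i+ry)\bigr),
\]
and the $L^2$ norm of this function is at most $C(r^2\tau^{3/2}+r\tau+1)E_i\lesssim RE_i$. The symbol of the operator on the left satisfies
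\[
\bigl|R^2-|\xi|^2-2\mathrm i\,\mathbf a\cdot\xi\bigr|\gtrsim R\,\bigl||\xi|-R\bigr|+|\mathbf a\cdot\xi|\gtrsim R\dist(\xi,\Sigma).
\]
Consequently $\|(1+\dist(\cdot,\Sigma))\widehat{w_i}\|_2\lesssim E_i$.

By \eqref{moll}, a fixed small multiple of $\mathbf 1_{|y|<1}|\rho^\sharp(x_i+ry)|^2$ satisfies the assumptions on $W$ in Lemma \ref{lemF}, with $h=h_\tau/r=\tau^{-1/3+s/12}$. We apply that lemma with
\[
K=\tau^{s/96},\qquad L=\tau^{1/3-s/6}.
\]
For large $\tau$ we have $4K\leq L\leq1/h$, and
\[
K^{-2}=\tau^{-s/48},\qquad(hL)^s=\tau^{-s^2/12},\qquad K^3h^sR/L\lesssim\tau^{s/32-s/4+s/6}=\tau^{-5s/96}.
\]
Therefore
\[
\int_{B(x_i,r)}e^{2\tau\vp}|\rho^\sharp v|^2\lesssim\tau^{-s^2/48}E_i^2 .
\]
By \eqref{carl}, $\sum_iE_i^2\lesssim E_\tau(v)^2$. Adding \eqref{layer} and \eqref{inner}, we obtain \eqref{gain}.
\end{proof}

We can now estimate one link of the chain of Stokes problems.

\begin{prop}\label{proplink}
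There is $C_0\geq1$ such that, for all large $\tau$, all $v\in H^2\cap V$ and $u=S(\rho v)$,
\begin{equation}\label{link}
|\Delta u|_\tau\leq C_0\tau^{-1-\delta}|\Delta v|_\tau+e^{C_0\tau}\bigl(\|u\|_{H^1(\om_1)}+\|v\|_{H^1(\om_1)}\bigr).
\end{equation}
\end{prop}

\begin{proof}
Write $-\Delta u+\na p=\rho v$, with $\int_{\om_1}p=0$. Since $u$ and $v$ are solenoidal,
\begin{equation}\label{press}
\Delta p=\dv(\rho v)=\na\rho^\flat\cdot v+\dv(\rho^\sharp v).
\end{equation}
The trace theorem, \eqref{stokes} and $\vp\geq1$ give
\[
e^\tau\|p\|_{H^{1/2}(\pa\Om)}\lesssim e^\tau\|v\|_2\leq|v|_\tau .
\]
Caccioppoli's inequality for $\Delta p=\dv(\rho v)$, followed by Ne\v cas' inequality $\|p\|_{L^2(\om_1)}\lesssim\|\na p\|_{H^{-1}(\om_1)}$, gives
\[
\|p\|_{H^1(\om_0)}\lesssim\|p\|_{L^2(\om_1)}+\|v\|_{L^2(\om_1)}\lesssim\|\na u\|_{L^2(\om_1)}+\|v\|_{L^2(\om_1)}.
\]
We apply Lemma \ref{lemIP} to \eqref{press}, and then use \eqref{carl} and \eqref{gain}. This yields
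\[
|\na p|_\tau\lesssim(\tau^{1/2-\delta}+\tau^{1/4})E_\tau(v)+\tau e^{\Phi\tau}\bigl(\|u\|_{H^1(\om_1)}+\|v\|_{H^1(\om_1)}\bigr).
\]
Since $\delta<1/4$ and $|\Delta u|_\tau\leq|\na p|_\tau+M|v|_\tau$, the estimate \eqref{link} follows from the definition of $E_\tau(v)$.
\end{proof}

Iterating \eqref{link} gives the observability estimate \eqref{obs} below. We state its dual form, which is what we shall use.

\begin{prop}\label{propcontrol}
There are $b,C_1\geq1$ with the following property. Let $\tau$ be large and $T=b\tau^{-\delta}$. For each $v_0\in V$ there is $f\in H^k_0((0,T)\times\om)$ such that the solution of \eqref{lin} with $F=f$ satisfies
\begin{equation}\label{approx}
\|f\|_{H^k}\leq e^{C_1\tau}\|\sqrt\rho\,v_0\|_2,\qquad\|\sqrt\rho\,v(T)\|_2\leq e^{-\tau}\|\sqrt\rho\,v_0\|_2 .
\end{equation}
\end{prop}

\begin{proof}
We take $b=4eC_0(\Phi+3)$. Note that $\tau^{-1}\leq T\leq b$. For a real sequence $c=(c_j)\in\ell^2$, let
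\[
z(t)=\sum_jc_je^{-\lambda_jt}e_j,\qquad\Theta=\|z\|_{H^{-k}((0,T)\times\om)},
\]
where $H^{-k}$ is the dual of $H^k_0$. We shall prove that
\begin{equation}\label{obs}
\|\sqrt\rho\,z(T)\|_2\leq e^{C_1\tau}\Theta+e^{-\tau}\|c\|_{\ell^2}.
\end{equation}
We may assume $\|c\|_{\ell^2}=1$. Then $\|z\|_{L^2(0,\infty;V)}\leq1$, so $\Theta\lesssim1$. The function $z$ is holomorphic in $\{\operatorname{Re}t>0\}$ with values in the complexification of $V$, and $z=-S(\rho\,\pa_tz)$. By \eqref{stokes} and \eqref{pars}, it is also holomorphic with values in $H^2$, and
\begin{equation}\label{holo}
\|z(t)\|_{H^2}\lesssim\|\sqrt\rho\,\pa_tz(t)\|_2\leq(\operatorname{Re}t)^{-1}.
\end{equation}

\smallskip\noindent{\bf Step 1.} The time derivatives on $\om_1$.

Let $\chi(t,x)=\chi_1(t/T)\chi_2(x)$, where $\chi_1\in C_c^\infty(\frac18,\frac78)$ equals $1$ on $[\frac14,\frac34]$ and $\chi_2\in C_c^\infty(\om)$ equals $1$ on $\om_1$. The definition of $\Theta$, together with \eqref{holo} and Cauchy's formula, gives
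\[
\|\chi z\|_{H^{-k}(\R^{1+d})}\lesssim T^{-k}\Theta,\qquad\|\chi z\|_{H^2(\R^{1+d})}\lesssim T^{-3}.
\]
We interpolate and use the trace embedding $H^{7/4}(\R^{1+d})\subset C_b(\R;H^1(\R^d))$. With $\alpha_0=1/(4k+8)$, we find
\[
\|z(t)\|_{H^1(\om_1)}\lesssim\tau^{k+3}\Theta^{\alpha_0}\qquad\text{for }t\in I:=[T/4,3T/4].
\]
The function $\log\|z(t)\|_{H^1(\om_1)}$ is subharmonic, and $\|z(t)\|_{H^1(\om_1)}\lesssim\tau$ on the disc $\{|t-T/2|\leq3T/8\}$. In this disc slit along $I$, the harmonic measure of $I$ is bounded below on $\{|t-T/2|\leq T/4\}$ by some $\alpha_1\in(0,1)$. By scaling, $\alpha_1$ is an absolute constant. The two-constants theorem thus gives $\|z(t)\|_{H^1(\om_1)}\lesssim\tau^{k+3}\Theta^\alpha$ on the smaller disc, where $\alpha=\alpha_0\alpha_1$.

Put $z_n=\pa_t^nz(T/2)$. By Cauchy's formula, uniformly in $n\geq0$,
\begin{equation}\label{cauchy}
\|z_n\|_{H^1(\om_1)}\lesssim n!\,(4/T)^n\tau^{k+3}\Theta^\alpha,\qquad\|z_n\|_{H^2(\Om)}\lesssim n!\,(4/T)^n\tau .
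\end{equation}

\smallskip\noindent{\bf Step 2.} Proof of \eqref{obs}.

Let $\Lambda=\tau^{1+\delta}/C_0$ and $N=\lfloor(\Phi+3)\tau\rfloor$. Our choice of $b$ ensures that $4N/(\Lambda T)\leq1/e$. Hence
\begin{equation}\label{fact}
\Lambda^{-n}n!\,(4/T)^n\leq e^{-n}\qquad(0\leq n\leq N).
\end{equation}
Since $z_n=-S(\rho z_{n+1})$, we may apply \eqref{link} $N$ times, and obtain
\[
|\Delta z_0|_\tau\leq\Lambda^{-N}|\Delta z_N|_\tau+(1+\Lambda)e^{C_0\tau}\sum_{n=0}^N\Lambda^{-n}\|z_n\|_{H^1(\om_1)} .
\]
By \eqref{cauchy} and \eqref{fact}, the right-hand side is at most $C\tau e^{\Phi\tau-N}+C\tau^{k+5}e^{C_0\tau}\Theta^\alpha$. On the other hand, $\|\sqrt\rho\,z(T)\|_2\leq\|\sqrt\rho\,z_0\|_2\lesssim|\Delta z_0|_\tau$. For large $\tau$ we conclude that
\[
\|\sqrt\rho\,z(T)\|_2\leq e^{-2\tau}+e^{(C_0+1)\tau}\Theta^\alpha .
\]
Now $\Theta^\alpha\leq x+x^{1-1/\alpha}\Theta$ for every $x>0$. Taking $x=e^{-(C_0+3)\tau}$, we obtain \eqref{obs} with $C_1=(C_0+3)/\alpha$.

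\smallskip\noindent{\bf Step 3.} Duality.

On the subspace of $H^{-k}((0,T)\times\om)\times\ell^2$ formed by the pairs $(z(T-\cdot),c)$, consider the linear form $\int\rho\,v_0\cdot z(T)$. Its modulus is at most $\|\sqrt\rho\,v_0\|_2$ times the right-hand side of \eqref{obs}. By the Hahn--Banach theorem there are $f\in H^k_0((0,T)\times\om)$ and $\beta\in\ell^2$ such that
\[
\|f\|_{H^k}\leq e^{C_1\tau}\|\sqrt\rho\,v_0\|_2,\qquad\|\beta\|_{\ell^2}\leq e^{-\tau}\|\sqrt\rho\,v_0\|_2,
\]
and, for all $c\in\ell^2$,
\[
\int_\Om\rho\,v_0\cdot z(T)+\int_0^T\!\!\int_\om f(t)\cdot z(T-t)=\sum_j\beta_jc_j .
\]
By \eqref{duh}, this says that $a_j(v(T))=\beta_j$ for every $j$. In view of \eqref{pars}, \eqref{approx} follows.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

We first record how \eqref{class} is propagated. Let $(\rho,u)$ be a strong solution, and extend $u$ by zero to $\R^d$. Its inverse flow $Y$ at time $t$ preserves the measure and has Lipschitz constant at most $L=\exp\int_0^t\|\na u\|_\infty$. Since $\rho(t)=\rho_0\circ Y$, a change of variables bounds the double integral in \eqref{class} for $\rho(t)$ by the one for $\rho_0$, with $(x,r,h)$ replaced by $(Y(x),Lr,Lh)$. Thus
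\begin{equation}\label{transport}
[\rho(t)]_s\leq[\rho_0]_s\exp\Bigl(2d\int_0^t\|\na u\|_\infty\,dt'\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use Proposition \ref{propcontrol} in Case I, with $e^{2d}M$ in place of $M$, and Proposition \ref{propNS} with $T_*=4b$. Put
\[
B=2C_1+1,\qquad q=1+\frac1{2B}.
\]

\smallskip\noindent{\bf Step 1.} One stage of the control.

Let $\tau$ be large and $T_\tau=b\tau^{-\delta}$. Consider data with $0\leq\rho_0\leq M$, $[\rho_0]_s\leq e^{2d}M$ and
\[
y:=\|\na u_0\|_2\leq e^{-B\tau}.
\]
We claim that there are $f\in H^k_0((0,T_\tau)\times\om)$, extended by zero, and $t'\in(T_\tau,2T_\tau)$ such that \eqref{INS} has a strong solution on $[0,2T_\tau]$ with
\begin{gather}
\|f\|_{H^k}+\|u\|_{L^\infty(0,2T_\tau;V)}+\|\na u\|_{L^1(0,2T_\tau;L^\infty)}\leq e^{(B-1)\tau}y,\label{stage1}\\
\|\na u(t')\|_2\leq e^{-\tau/2}y.\label{stage2}
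\end{gather}

Let $f$ be the control given by Proposition \ref{propcontrol} for the density $\rho_0$ and the datum $u_0$. Let $v$ be the corresponding solution of \eqref{lin} on $(0,2T_\tau)$. By \eqref{linest} and \eqref{approx},
\begin{equation}\label{vsmall}
\|v\|_{L^2(T_\tau,2T_\tau;V)}\lesssim e^{-\tau}y,\qquad\eta:=y+\|f\|_{H^k}\lesssim e^{C_1\tau}y\leq e^{-\tau}.
\end{equation}
For large $\tau$, Proposition \ref{propNS} provides the strong solution $(\rho,u)$. It satisfies \eqref{stage1} because $B-1\geq C_1+1$.

To prove \eqref{stage2}, write the momentum equation as
\[
\rho_0\pa_tu-\Delta u+\na\Pi=f+g,\qquad g=(\rho_0-\rho)\pa_tu-\rho\,u\cdot\na u .
\]
For $G\in W^{1,3/2}_0(\Om)$, the mass equation and \eqref{NSest} give
\begin{equation}\label{weak}
\Bigl|\int_\Om(\rho(t)-\rho_0)G\Bigr|=\Bigl|\int_0^t\!\!\int_\Om\rho\,u\cdot\na G\Bigr|\lesssim t\eta\|\na G\|_{3/2}.
\end{equation}
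For almost every fixed $t$ and any $\phi\in H^1_0$, we may take $G=\pa_tu(t)\cdot\phi$, for which $\|\na G\|_{3/2}\lesssim\|\na\pa_tu(t)\|_2\|\na\phi\|_2$. Since also $\|\rho\,u\cdot\na u\|_{3/2}\lesssim\eta^2$, we get
\[
\|g(t)\|_{H^{-1}}\lesssim t\eta\|\na\pa_tu(t)\|_2+\eta^2,\qquad\text{hence}\qquad\|g\|_{L^2(0,2T_\tau;H^{-1})}\lesssim\eta^2 .
\]
Next take $G=(u(t)-u_0)\cdot\phi$ in \eqref{weak}. Together with the initial condition in Definition \ref{def}, this shows that $\int\rho_0(u(t)-u_0)\cdot\phi\to0$ as $t\to0$.

Therefore $u-v$ solves \eqref{lin} with density $\rho_0$, source $g$ and zero datum. By \eqref{linest} and \eqref{vsmall},
\[
\|u\|_{L^2(T_\tau,2T_\tau;V)}\lesssim e^{-\tau}y+e^{2C_1\tau}y^2\lesssim e^{-\tau}y .
\]
As $T_\tau\geq1/\tau$, there is $t'\in(T_\tau,2T_\tau)$ with $\|\na u(t')\|_2\lesssim\tau^{1/2}e^{-\tau}y$. This gives \eqref{stage2} for large $\tau$.

\smallskip\noindent{\bf Step 2.} The iteration.

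Let $\tau_n=q^n\tau_0$, where $\tau_0\geq q$ is so large that Step 1 holds for all $\tau\geq\tau_0$ and
\begin{equation}\label{sum}
\sum_{n\geq0}e^{-\tau_n}\leq\min(1,\eta_*/2).
\end{equation}
Let $\rho_0$ be as in \eqref{hyp}, and assume that
\[
\kappa:=e^{B\tau_0}\|\na u_0\|_2\leq1.
\]
Starting from $t_0=0$, we construct times $t_n$ such that
\begin{equation}\label{induct}
\|\na u(t_n)\|_2\leq\kappa e^{-B\tau_n},\qquad\int_0^{t_n}\|\na u\|_\infty\,dt\leq\sum_{j<n}e^{-\tau_j}.
\end{equation}
Suppose that \eqref{induct} holds for some $n$. By \eqref{transport} and \eqref{sum}, $[\rho(t_n)]_s\leq e^{2d}M$. So Step 1 applies to the data $(\rho(t_n),u(t_n))$ with $\tau=\tau_n$. After translation in time, it gives a time $t_{n+1}$ with
\begin{equation}\label{times}
b\tau_n^{-\delta}<t_{n+1}-t_n<2b\tau_n^{-\delta},
\end{equation}
a control $f_n\in H^k_0((t_n,t_{n+1})\times\om)$, and a strong solution on $[t_n,t_{n+1}]$ with
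\begin{equation}\label{piece}
\|f_n\|_{H^k}+\|u\|_{L^\infty(t_n,t_{n+1};V)}+\|\na u\|_{L^1(t_n,t_{n+1};L^\infty)}\leq\kappa e^{-\tau_n}.
\end{equation}
Since $B\tau_{n+1}=B\tau_n+\tau_n/2$, the estimates \eqref{stage2} and \eqref{piece} give \eqref{induct} for $n+1$.

\smallskip\noindent{\bf Step 3.} Conclusion.

Given $T\in(0,1]$, choose $\tau_0=C_2T^{-1/\delta}$ with $C_2$ large and independent of $T$. By \eqref{times},
\[
t_\infty:=\lim_{n\to\infty}t_n\leq\frac{2b\,\tau_0^{-\delta}}{1-q^{-\delta}}\leq T .
\]
With $C=BC_2$, the smallness assumption in \eqref{hyp} is exactly $\kappa\leq1$. By \eqref{sum} and \eqref{piece}, the series $f=\sum f_n$ converges in $H^k_0((0,T)\times\om)$, and
\[
\|f\|_{H^k}\leq\kappa,\qquad\|\na u_0\|_2+\|f\|_{H^1}\leq\eta_* .
\]
Proposition \ref{propNS} gives a unique strong solution on $[0,T]$ with this force. By uniqueness on each $[t_n,t_{n+1}]$, it is the solution built in Step 2. Since $u\in C((0,T];V)$, \eqref{induct} implies $u(t_\infty)=0$. The force vanishes after $t_\infty$, so uniqueness gives $u=0$ on $[t_\infty,T]$. Finally, \eqref{sum} and \eqref{induct} give $\int_0^T\|\na u\|_\infty\leq1$.
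\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $(\bar\rho,\bar u)$ be the global strong solution with $f=0$; for $d=2$ it exists by \cite{DM}. Here constants may depend on the data. The energy identity and Poincar\'e's inequality give
\[
\frac12\frac d{dt}\|\sqrt{\bar\rho}\,\bar u\|_2^2=-\|\na\bar u\|_2^2\leq-c\|\sqrt{\bar\rho}\,\bar u\|_2^2,\qquad\text{hence}\qquad\int_n^\infty\|\na\bar u\|_2^2\,dt\lesssim e^{-2cn}.
\]
Choose $\sigma_n\in(n,n+1)$ with $\|\na\bar u(\sigma_n)\|_2\lesssim e^{-cn}$. For large $n$, Proposition \ref{propNS} yields $\|\na\bar u\|_{L^1(\sigma_n,\sigma_{n+1};L^\infty)}\lesssim e^{-cn}$. Thus $\na\bar u\in L^1(0,\infty;L^\infty)$, and \eqref{transport} shows that $[\bar\rho(t)]_s$ is bounded uniformly in time.

For large $n$, Theorem \ref{thm1} therefore applies on $[\sigma_n,\sigma_n+1]$, with a constant independent of $n$. It gives a control of norm $O(e^{-cn})$, which we extend by zero to $(0,\sigma_n)$. By Proposition \ref{propNS} on $[\sigma_{n-1},\sigma_n+1]$, the resulting solution is strong across $\sigma_n$. It remains to take $n$ large and $T=\sigma_n+1$.
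\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We repeat Steps 1 and 2 above with a fixed $\tau_0$, using Case II of Proposition \ref{propcontrol}. Now $\delta=0$, and no bound on $[\rho]_s$ is needed. By \eqref{times}, $b<t_{n+1}-t_n<2b$, so $t_n\to\infty$. Let $f=\sum f_n$. By \eqref{sum}, \eqref{piece} and Proposition \ref{propNS}, the solution is strong on each $[t_n,t_{n+2}]$, hence on every bounded interval. For $t\in[t_n,t_{n+1}]$ we have $\tau_n\geq q^{n+1}\geq q^{t/(2b)}$, and the stated decay follows from \eqref{piece}.
\end{proof}

\appendix
\section{Strong solutions with a force}

We prove Proposition \ref{propNS}. The time weighted estimates follow the method of \cite{DM}. We write $u_t=\pa_tu$.

\medskip\noindent{\bf Existence.}
We use the semi-Galerkin scheme (see \cite{AKM}). The velocity is sought in the span of the first $n$ eigenfunctions of the usual Stokes operator, and starts from the projection of $u_0$. The density solves the transport equation, with smooth data $1/n\leq\rho_0^n\leq M+1$ converging almost everywhere to $\rho_0$. We omit the index $n$. Constants depend only on $\Om,M,T_*$. Since $f|_{t=0}=0$, we have $\sup_t\|f(t)\|_2\lesssim\eta$.

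Testing the momentum equation with the Stokes operator applied to $u$ gives
\[
\|u\|_{H^2}\lesssim\|\sqrt\rho\,u_t\|_2+\|f\|_2+\|u\cdot\na u\|_2,\qquad\|u\cdot\na u\|_2\lesssim\|\na u\|_2\|u\|_{H^2}.
\]
As long as $\|\na u\|_2$ stays below a small fixed constant, the convective term is absorbed. Testing with $u_t$ gives
\[
\frac d{dt}\Bigl(\frac12\|\na u\|_2^2-\int f\cdot u\Bigr)+\|\sqrt\rho\,u_t\|_2^2=-\int f_t\cdot u-\int\rho(u\cdot\na u)\cdot u_t .
\]
The last integral is bounded by $C\|\na u\|_2(\|\sqrt\rho\,u_t\|_2^2+\|f\|_2^2)$. If $\eta_*$ is small, a continuity argument yields, on $[0,T]$,
\begin{equation}\label{A1}
\|u\|_{L^\infty(V)}+\|\sqrt\rho\,u_t\|_{L^2(L^2)}+\|u\|_{L^2(H^2)}\lesssim\eta .
\end{equation}

Next we differentiate the equation in time, test with $u_t$, and use $\rho_t=-\dv(\rho u)$:
\[
\frac12\frac d{dt}\|\sqrt\rho\,u_t\|_2^2+\|\na u_t\|_2^2=\int f_t\cdot u_t-\int\rho(u_t\cdot\na u)\cdot u_t-\int\rho\,u\cdot\na\bigl(|u_t|^2+(u\cdot\na u)\cdot u_t\bigr).
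\]
The terms which are quadratic in $u_t$ are bounded by
\[
C\|\na u\|_2\|u_t\|_4^2+C\|u\|_3\|u_t\|_6\|\na u_t\|_2\lesssim\eta\|\na u_t\|_2^2 .
\]
The term which is cubic in $u$ is bounded by a constant times
\[
\bigl(\|u\|_6\|\na u\|_2\|\na u\|_6+\|u\|_6^2\|\na^2u\|_2\bigr)\|u_t\|_6+\|u\|_6^2\|\na u\|_6\|\na u_t\|_2\lesssim\eta^2\|u\|_{H^2}\|\na u_t\|_2 .
\]
We multiply by $t$, integrate, and use \eqref{A1}. For small $\eta_*$ this gives
\begin{equation}\label{A2}
\|\sqrt t\,u_t\|_{L^2(V)}\lesssim\eta .
\end{equation}
In addition, \eqref{A1} and the identity
\[
\frac12\frac d{dt}\int\rho|u-u_0|^2=\int\rho\bigl(u_t+u\cdot\na(u-u_0)\bigr)\cdot(u-u_0)
\]
imply
\begin{equation}\label{A3}
\|\sqrt{\rho(t)}(u(t)-u_0)\|_2^2\lesssim\sqrt t\,\eta^2 .
\end{equation}

By \eqref{A1}, \eqref{A2} and the Aubin--Lions lemma, a subsequence of the velocities converges in $L^2(0,T;V)$, and in $C([t_0,T];L^4)$ for every $t_0>0$. The densities then converge in $C([0,T];L^p)$ for all finite $p$, by the DiPerna--Lions stability theorem \cite{DL,Lions}. The limit solves \eqref{INS} and satisfies \eqref{A1}--\eqref{A3}.

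The $W^{2,4}$ estimate for the stationary Stokes problem, applied to the limit, gives
\[
\|\na u\|_\infty\lesssim\|\rho u_t\|_4+\|u\cdot\na u\|_4+\|f\|_4\lesssim\|\sqrt\rho\,u_t\|_2^{1/4}\|\na u_t\|_2^{3/4}+\|u\|_{H^2}^2+\|f\|_{H^1(\Om)} .
\]
By H\"older's inequality, the time integral of the first term on the right is at most
\[
\|\sqrt\rho\,u_t\|_{L^2(L^2)}^{1/4}\,\|\sqrt t\,u_t\|_{L^2(V)}^{3/4}\Bigl(\int_0^Tt^{-3/4}dt\Bigr)^{1/2}\lesssim\eta .
\]
This proves \eqref{NSest}. In particular $u$ has a bi-Lipschitz flow, and $\rho$ is transported by it.

\medskip\noindent{\bf Uniqueness.}
Let $(\rho_i,u_i)$, $i=1,2$, be two strong solutions with the same data and force, and let $X_i$ be their flows. Constants may now depend on these solutions. The difference $w=u_1-u_2$ satisfies
\begin{equation}\label{diff}
\rho_1(w_t+u_1\cdot\na w)-\Delta w+\na(\Pi_1-\Pi_2)=-\rho_1w\cdot\na u_2-(\rho_1-\rho_2)(\pa_tu_2+u_2\cdot\na u_2).
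\end{equation}
Since $\rho_i\in C([0,T];L^2)$ and $u_i\in L^\infty(0,T;L^4)$, the initial condition implies that $\|\sqrt{\rho_1}w(t)\|_2\to0$ as $t\to0$. Put
\[
Z(t)^2=\sup_{(0,t)}\|\sqrt{\rho_1}w\|_2^2+\int_0^t\|\na w\|_2^2\,dt' .
\]
As $\na u_2\in L^1(L^\infty)$, Gronwall's lemma gives $|X_1-X_2|(t,y)\lesssim\int_0^t|w(t',X_1(t',y))|\,dt'$. The flows preserve the measure, so
\[
\|\sqrt{\rho_0}(X_1-X_2)\|_2\lesssim tZ,\qquad\|X_1-X_2\|_6\lesssim t^{1/2}Z,\qquad\|\rho_0(X_1-X_2)\|_3\lesssim t^{3/4}Z,
\]
where the third bound follows from the first two by interpolation.

Let $1<p<\infty$ and $G\in W^{1,p}_0(\Om)$. Outside a null set, we have the classical inequality
\[
|G(x)-G(x')|\lesssim|x-x'|\bigl(\mathcal M|\na G|(x)+\mathcal M|\na G|(x')\bigr),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator. Hence
\[
\Bigl|\int(\rho_1-\rho_2)G\Bigr|=\Bigl|\int\rho_0\,(G\circ X_1-G\circ X_2)\Bigr|\lesssim\|\rho_0(X_1-X_2)\|_{p'}\|\na G\|_p .
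\]
We use this with $p=3/2$ and with $p=6/5$, noting that
\[
\|\na(\pa_tu_2\cdot w)\|_{3/2}\lesssim\|\na\pa_tu_2\|_2\|\na w\|_2,\qquad\bigl\|\na\bigl((u_2\cdot\na u_2)\cdot w\bigr)\bigr\|_{6/5}\lesssim\|\na u_2\|_2\|u_2\|_{H^2}\|\na w\|_2 .
\]
Testing \eqref{diff} with $w$, we arrive at
\[
Z(t)^2\lesssim\Bigl(\int_0^t\|\na u_2\|_\infty\,dt'+t^{1/4}\|\sqrt{t'}\,\pa_tu_2\|_{L^2(0,t;V)}+t^{1/2}\|u_2\|_{L^2(0,t;H^2)}\Bigr)Z(t)^2 .
\]
Thus $Z(t)=0$ for small $t$, and the two solutions agree on a short interval. The restriction of a strong solution to $[t_0,T]$ is a strong solution with data $(\rho(t_0),u(t_0))$. By continuity in time, the solutions therefore agree on all of $[0,T]$. \qed

\begin{thebibliography}{99}\small

\bibitem{AG} H. Abidi and G. Gui, Global well-posedness for the 2-D inhomogeneous incompressible Navier--Stokes system with large initial data in critical spaces, \emph{Arch. Ration. Mech. Anal.} 242 (2021), 1533--1570.

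\bibitem{ACU1} F. Alabau-Boussouira, P. Cannarsa and C. Urbani, Superexponential stabilizability of evolution equations of parabolic type via bilinear control, \emph{J. Evol. Equ.} 21 (2021), 941--967.

\bibitem{ACU2} F. Alabau-Boussouira, P. Cannarsa and C. Urbani, Exact controllability to eigensolutions for evolution equations of parabolic type via bilinear control, \emph{NoDEA} 29 (2022), no. 38.

\bibitem{AE} G. Alessandrini and L. Escauriaza, Null-controllability of one-dimensional parabolic equations, \emph{ESAIM Control Optim. Calc. Var.} 14 (2008), 284--293.

\bibitem{AKM} S. N. Antontsev, A. V. Kazhikhov and V. N. Monakhov, \emph{Boundary Value Problems in Mechanics of Nonhomogeneous Fluids}, North-Holland, 1990.

\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang and C. Zhang, Observability inequalities and measurable sets, \emph{J. Eur. Math. Soc.} 16 (2014), 2433--2475.

\bibitem{BEG} M. Badra, S. Ervedoza and S. Guerrero, Local controllability to trajectories for non-homogeneous incompressible Navier--Stokes equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 529--574.

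\bibitem{Da} R. Danchin, Well-posedness in critical spaces for barotropic viscous fluids with truly not constant density, \emph{Comm. Partial Differential Equations} 32 (2007), 1373--1397.

\bibitem{DM} R. Danchin and P. B. Mucha, The incompressible Navier--Stokes equations in vacuum, \emph{Comm. Pure Appl. Math.} 72 (2019), 1351--1385.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DOP} A. Doubova, A. Osses and J.-P. Puel, Exact controllability to trajectories for semilinear heat equations with discontinuous diffusion coefficients, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 621--661.

\bibitem{FL} C. Fabre and G. Lebeau, Prolongement unique des solutions de l'\'equation de Stokes, \emph{Comm. Partial Differential Equations} 21 (1996), 573--596.

\bibitem{Fe} C. Fefferman, A note on spherical summation multipliers, \emph{Israel J. Math.} 15 (1973), 44--52.

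\bibitem{FC} E. Fern\'andez-Cara, Motivation, analysis and control of the variable density Navier--Stokes equations, \emph{Discrete Contin. Dyn. Syst. Ser. S} 5 (2012), 1021--1090.

\bibitem{FGIP} E. Fern\'andez-Cara, S. Guerrero, O. Yu. Imanuvilov and J.-P. Puel, Local exact controllability of the Navier--Stokes system, \emph{J. Math. Pures Appl.} 83 (2004), 1501--1542.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of Evolution Equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{HLZ} F. Huang, Z. Liu and Y. Zhuo, Global controllability of the Navier--Stokes equations with no-slip walls, arXiv:2612.21185.

\bibitem{Im} O. Yu. Imanuvilov, Remarks on exact controllability for the Navier--Stokes equations, \emph{ESAIM Control Optim. Calc. Var.} 6 (2001), 39--72.

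\bibitem{IP} O. Yu. Imanuvilov and J.-P. Puel, Global Carleman estimates for weak solutions of elliptic nonhomogeneous Dirichlet problems, \emph{Int. Math. Res. Not.} (2003), no. 16, 883--913.

\bibitem{LR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{LRR} J. Le Rousseau and L. Robbiano, Local and global Carleman estimates for parabolic operators with coefficients with jumps at interfaces, \emph{Invent. Math.} 183 (2011), 245--336.

\bibitem{LLWZ} J. Liao, Q. L\"u, Y. Wang and P. Zhang, Small time global controllability of Navier--Stokes equations, arXiv:2612.24492.

\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.

\bibitem{Mi} S. Mitra, Stabilization of the non-homogeneous Navier--Stokes equations in a 2d channel, arXiv:1807.04043.

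\bibitem{Ta} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, \emph{Comm. Partial Differential Equations} 20 (1995), 855--884.

\bibitem{Wo} T. Wolff, Decay of circular means of Fourier transforms of measures, \emph{Int. Math. Res. Not.} (1999), no. 10, 547--567.

\end{thebibliography}

\end{document}
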